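\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\uT}{\underline{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A H\"older-type von Neumann inequality]{A H\"older-type von Neumann
Inequality for Commuting Hilbert-space Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
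\subjclass{Primary: 47A13. Secondary: 47A20, 47A25, 47A60, 47D03}
\keywords{Commuting contractions, von Neumann inequality, Unitary dilation,
Wiener algebra, Hille--Phillips calculus}

\begin{abstract}
For three or more commuting contractions the von Neumann inequality fails,
even up to a constant. We show that it holds for every $d$ in the H\"older
form $\|p(\uT)\|\le C\|p\|_\infty^{\theta}\|p\|_1^{1-\theta}$. Here $\|p\|_1$
is the sum of the norms of the coefficients of the scalar or matrix polynomial
$p$, and $C$ and $\theta>0$ depend only on the number $d$ of operators. As a
consequence, each moment sequence $\langle T^\alpha x,y\rangle$ of a commuting
contractive tuple agrees to within $\ve$, for all $\alpha$ at once, with a
moment sequence of a commuting unitary tuple, at a cost which is polynomial in
$1/\ve$ and independent of the tuple. The best exponent $\theta$ equals
$2^{-d}$ up to factors polynomial in $d$. The inequality extends to
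$d$-parameter contraction semigroups, while no positive exponent is possible
for the class of single power-bounded operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\uT=(T_1,\dots,T_d)$ be a commuting tuple of contractions on a Hilbert
space $\cH$. When $d\le 2$, the theorems of Sz.-Nagy and And\^o
\cite{NF,Ando} provide a commuting unitary dilation, and with it the von
Neumann inequality $\|p(\uT)\|\le\|p\|_\infty$, the supremum being taken over
the polydisk. When $d\ge3$, Parrott \cite{Parrott} showed that the dilation
need not exist, and Varopoulos \cite{Var} and Crabb--Davie \cite{CD} showed
that the inequality can fail. One is left to ask how much of the two-variable
theory survives for an arbitrary tuple.

One answer is due to Ball and Sau \cite{BS}, who attach to every such tuple a
canonical pseudo-commutative contractive lift and derive a functional model
from it. The operators in their lift need not commute, so the model does not
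supply a bound for $p(\uT)$ in terms of $\|p\|_\infty$. Recent work shows that
the obstructions are serious. Rational dilation fails on the tetrablock, one
of the domains which guided \cite{BS} (Mandal--Ray \cite{MR}). Moreover the
old question whether $\|p(\uT)\|\le C\|p\|_\infty$ holds for commuting triples
with some universal constant has been answered in the negative
\cite{Triples}.

On the positive side there are estimates which involve the degree. Building on
work of Peller \cite{Peller} and Daher (see \cite[Chapter 4]{Pisier}), Hartz
\cite{Hartz} proved that
\begin{equation}\label{Hartz}
 \|p(\uT)\|\le C_d\,(\log(n+1))^{d-2}\,\|p\|_\infty
 \qquad (d\ge2,\ \deg p=n\ge1),
\end{equation}
together with a bound by a Besov-type norm and a degree-free bound for
homogeneous polynomials in three variables. For general $p$ these estimates
add up contributions from the separate dyadic scales. They leave open the
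following question. Suppose that $p$ is an average of monomials with
unimodular coefficients, and that $p$ is uniformly small on the polydisk. Must
the corresponding average $p(\uT)$ of contractions be small, whatever the
degree?

Our purpose is to show that it must, with a power rate. For a matrix
polynomial $P(z)=\sum_\alpha C_\alpha z^\alpha$ put
$$
 P(\uT)=\sum_\alpha C_\alpha\otimes T^\alpha,\qquad
 \|P\|_\infty=\sup_{\zeta\in\bT^d}\|P(\zeta)\|,\qquad
 \|P\|_1=\sum_\alpha\|C_\alpha\|.
$$

\begin{thm}\label{T:main}
Let $d\ge1$, $A_d=8d\,2^d$ and $\theta=1/(1+A_d)$. There is a constant $C_d$
such that
\begin{equation}\label{main}
 \|P(\uT)\|\le C_d\,\|P\|_\infty^{\theta}\,\|P\|_1^{1-\theta}
\end{equation}
for every commuting $d$-tuple $\uT$ of Hilbert-space contractions and every
matrix polynomial $P$ in $d$ variables, of any degree and any matrix size.
\end{thm}

The case $\theta=0$ of \eqref{main} is the triangle inequality, and the case
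$\theta=1$ is the statement refuted in \cite{Triples}. By duality we obtain a
substitute for the And\^o dilation which is available for all $d$.

\begin{thm}\label{T:dilation}
There is a constant $c_d$ with the following property. Given a commuting
$d$-tuple $\uT$ of contractions on $\cH$, unit vectors $x,y\in\cH$ and
$0<\ve\le1$, there are commuting unitaries $U_1,\dots,U_d$ on some Hilbert
space, and vectors $\xi,\eta$ in that space, such that
$$
 \sup_{\alpha\in\bZ_+^d}
 |\langle T^\alpha x,y\rangle-\langle U^\alpha\xi,\eta\rangle|\le\ve
 \qquad\text{and}\qquad \|\xi\|\,\|\eta\|\le c_d\,\ve^{-A_d}.
$$
\end{thm}

The exponential dependence on $d$ is unavoidable, and its base is the correct
one. Let $\theta_d$ be the supremum of those $\theta\in(0,1]$ for which
\eqref{main} holds, with some constant, for all $\uT$ and all scalar
polynomials.

\begin{thm}\label{T:sharp}
For $d\ge3$ we have
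$\dfrac{1}{1+8d\,2^d}\le\theta_d\le\dfrac{16\,d^{3/2}}{2^d}$.
\end{thm}

The proof of Theorem \ref{T:main} runs as follows. We cut $P$ into pieces
according to the distribution of its coefficients, so that the number of
pieces does not depend on the degree. If $P$ is small and $P(\uT)$ is not, the
Erd\H os--Szekeres theorem produces a long sequence of offending pieces along
which each exponent moves monotonically. The increasing variables then behave
like a single variable. An inequality from one-variable dilation theory shows
that one of the pieces correlates with a vector whose definition involves only
the decreasing variables. On that vector the corresponding operators are
almost isometric. This allows us to replace them by scalars, and an induction
on $d$ completes the argument.

Section \ref{S:prelim} fixes notation and recalls two one-variable estimates.
Section \ref{S:monotone} treats monotone sequences of polynomials. In Section
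\ref{S:proof} we prove Theorems \ref{T:main} and \ref{T:dilation} and give
applications to sparse polynomials and to contraction semigroups. Section
\ref{S:sharp} contains the proof of Theorem \ref{T:sharp} and the
counterexample for power-bounded operators.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Throughout, $\uT$ is a commuting tuple of contractions on $\cH$.
\begin{itemize}
\item $\bZ_+^d$ carries the coordinatewise order, $\iota_j$ is its $j$-th unit
vector, and $T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$.
\item $D_W=(I-W^*W)^{1/2}$ is the defect operator of a contraction $W$.
\item $\supp P=\{\alpha\colon C_\alpha\ne0\}$. If the coefficients are
$N\times N$ matrices, we write $C_\alpha$ and $T_j$ for the operators
$C_\alpha\otimes I$ and $I\otimes T_j$ on $\bC^N\otimes\cH$.
\item $B_d(\ve)\in[0,\infty]$ is the least constant such that
\begin{equation}\label{Bd}
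 \|P(\uT)\|\le B_d(\ve)\|P\|_\infty+\ve\|P\|_1
\end{equation}
for all $d$-tuples $\uT$ and all matrix polynomials $P$.
\end{itemize}
Clearly $B_d(\ve)$ is nondecreasing in $d$. By And\^o's theorem,
$B_d(\ve)\le1$ for $0\le d\le2$.

\subsection{Variables confined to one scale}
The next estimate is known (see \cite[Remark 2.7]{Hartz}); we include the
short proof.

\begin{lemma}\label{L:band}
Let $F(z)=\sum_{m=a}^bF_mz^m$ with $0\le a\le b$, where the operators $F_m$
commute with a contraction $T$. Then
$$
 \Big\|\sum_{m=a}^bF_mT^m\Big\|\le
 \Big(\frac{b+1}{a+1}\Big)^{1/2}\sup_{\zeta\in\bT}\|F(\zeta)\|.
$$
\end{lemma}

\begin{proof}
Put $g(z)=\sum_{i=0}^az^i$ and $h(z)=\sum_{i=0}^bz^i$. For $a\le m\le b$ the
$m$-th coefficient of $gh$ is $a+1$. Hence, for unit vectors $x,y$,
$$
 (a+1)\Big\langle\sum_mF_mT^mx,y\Big\rangle=
 \int_\bT\langle F(\zeta)h(\bar\zeta T)x,\,g(\bar\zeta T)^*y\rangle
 \frac{|d\zeta|}{2\pi}.
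$$
By orthogonality the $L^2$-norms of $h(\bar\zeta T)x$ and $g(\bar\zeta T)^*y$
are at most $\sqrt{b+1}$ and $\sqrt{a+1}$. Now apply the Cauchy--Schwarz
inequality.
\end{proof}

Call $P$ {\em narrow in $z_j$} if there are integers $0\le a\le b$ with
$b+1\le4(a+1)$ such that $a\le\alpha_j\le b$ for all $\alpha\in\supp P$.

\begin{corollary}\label{C:narrow}
If $P$ is narrow in $s$ of its $d$ variables, then for every $\ve>0$
$$
 \|P(\uT)\|\le2^s\big(B_{d-s}(\ve)\|P\|_\infty+\ve\|P\|_1\big).
$$
\end{corollary}

\begin{proof}
Use Lemma \ref{L:band} to replace the $s$ operators in question, one at a
time, by points of $\bT$. Each replacement costs a factor $2$. It increases
neither norm of the polynomial, and it preserves narrowness in the other
variables. Then apply \eqref{Bd} in the remaining $d-s$ variables.
\end{proof}

\subsection{Chains of contractions}
The right-hand side of the next inequality is the squared norm of the
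corresponding vector in the usual isometric lift of a chain of contractions.

\begin{lemma}\label{L:chain}
For contractions $W_1,\dots,W_m$ and vectors $h_1,\dots,h_m$,
$$
 \Big\|\sum_{i=1}^mW_1\cdots W_ih_i\Big\|^2\le\sum_{i=1}^m\|h_i\|^2+
 2\operatorname{Re}\sum_{i<k}\langle W_{i+1}\cdots W_kh_k,h_i\rangle .
$$
\end{lemma}

\begin{proof}
Set $g_m=h_m$, and $g_i=h_i+W_{i+1}g_{i+1}$ for $i<m$. The left-hand side is
$\|W_1g_1\|^2\le\|g_1\|^2$. It remains to add the inequalities
$$
 \|g_i\|^2-\|g_{i+1}\|^2\le\|h_i\|^2+
 2\operatorname{Re}\langle W_{i+1}g_{i+1},h_i\rangle,\qquad1\le i<m. \qedhere
$$
\end{proof}

We also record that for any contraction $W$,
\begin{equation}\label{defect}
 |\langle g,h\rangle|=|\langle Wg,Wh\rangle+\langle D_Wg,D_Wh\rangle|
 \le\|Wg\|\,\|h\|+\|g\|\,\|D_Wh\|.
\end{equation}

\section{Monotone sequences of polynomials}\label{S:monotone}

\begin{definition}
For nonzero matrix polynomials $P,Q$ write $P\prec_jQ$ if
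$2\alpha_j\le\beta_j$ for all $\alpha\in\supp P$ and $\beta\in\supp Q$. A
sequence $Q_1,\dots,Q_n$ is {\em monotone} if every index $j\in\{1,\dots,d\}$
is either {\em increasing}, meaning $Q_1\prec_j\cdots\prec_jQ_n$, or
{\em decreasing}, meaning $Q_n\prec_j\cdots\prec_jQ_1$.
\end{definition}

For $0<\ve\le1$ we set
\begin{equation}\label{params}
 m=\lceil2\ve^{-2}\rceil,\qquad L=\lceil16\ve^{-4}\rceil,\qquad
 n=mL\le51\ve^{-6},\qquad\ve'=2^{-d-3}\ve^2.
\end{equation}
The following result, which halves the number of variables, is the main step.

\begin{proposition}\label{P:monotone}
Let $Q_1,\dots,Q_n$ be a monotone sequence of $N\times N$ matrix polynomials
in $d$ variables with $\|Q_i\|_1=1$. Suppose that there are unit vectors
$x,y\in\bC^N\otimes\cH$ with $|\langle Q_i(\uT)x,y\rangle|\ge\ve$ for all $i$.
Then
$$
 B_{\lfloor d/2\rfloor}(\ve')\,\max_i\|Q_i\|_\infty\ge\ve'.
$$
\end{proposition}

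\begin{proof}
After multiplying by unimodular scalars we have
$\langle Q_i(\uT)x,y\rangle\ge\ve$. Partition $\{1,\dots,d\}$ into a set $S'$
of increasing indices and a set $S''$ of decreasing indices. Reversing the
sequence if necessary, we may assume that $|S'|\le d/2$. Decompose each
multi-index as $\alpha=\alpha'+\alpha''$, with $\alpha'$ supported on $S'$ and
$\alpha''$ supported on $S''$.

\smallskip
{\em Step 1: a block with small defect.} Divide the sequence into $L$
consecutive blocks of length $m$. Let $\lambda^{(l)}$ and $\mu^{(l)}$ be the
coordinatewise minimum and maximum of $\alpha''$, as $\alpha$ ranges over the
supports of the polynomials in the $l$-th block. Since the indices in $S''$
are decreasing,
$$
 \lambda^{(L)}\le2\mu^{(L)}\le\lambda^{(L-1)}\le2\mu^{(L-1)}\le\cdots
 \le\lambda^{(1)}\le2\mu^{(1)}.
$$
The function $\alpha\mapsto\|T^\alpha x\|^2$ is nonincreasing and takes values
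in $[0,1]$. Hence for one of the blocks, whose minimum and maximum we denote
by $\lambda$ and $\mu$,
\begin{equation}\label{small}
 \|T^\lambda x\|^2-\|T^{2\mu}x\|^2\le1/L\le\ve^4/16.
\end{equation}
We keep only this block and relabel it as $Q_1,\dots,Q_m$.

\smallskip
{\em Step 2: removing the increasing variables from one vector.} Write
$Q_i=\sum_\alpha C_{i,\alpha}z^\alpha$. Choose independent random
multi-indices $\alpha(1),\dots,\alpha(m)$, where $\alpha(i)$ takes the value
$\alpha$ with probability $\|C_{i,\alpha}\|$. With $\alpha(0)=0$, put
$$
 \widehat C_i=\frac{C_{i,\alpha(i)}}{\|C_{i,\alpha(i)}\|},\qquad
 h_i=\widehat C_i\,T^{\alpha(i)''}x,\qquad
 W_i=T^{\alpha(i)'-\alpha(i-1)'}.
$$
The exponent in $W_i$ is nonnegative because the indices in $S'$ are
increasing. The vector $W_1\cdots W_ih_i=\widehat C_iT^{\alpha(i)}x$ has
expectation $Q_i(\uT)x$. For $i<k$ the function $z^{-\alpha(i)'}Q_k$ is a
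polynomial, and by independence
$$
 \bE\big[W_{i+1}\cdots W_kh_k\,\big|\,\alpha(i)\big]
 =\bE\big[\widehat C_kT^{\alpha(k)-\alpha(i)'}x\,\big|\,\alpha(i)\big]
 =(z^{-\alpha(i)'}Q_k)(\uT)x.
$$
Since $h_i$ depends only on $\alpha(i)$ and $\|h_i\|\le1$, Jensen's inequality
and Lemma \ref{L:chain} give
$$
 \ve^2m^2\le\Big\|\sum_{i=1}^mQ_i(\uT)x\Big\|^2\le m+2\sum_{i<k}
 \bE\operatorname{Re}\big\langle(z^{-\alpha(i)'}Q_k)(\uT)x,h_i\big\rangle.
$$
Here $m\le\ve^2m^2/2$, and there are fewer than $m^2/2$ pairs $i<k$. We can
therefore fix $i<k$ and a value $\alpha\in\supp Q_i$ of $\alpha(i)$ such that
the vectors
$$
 g=(z^{-\alpha'}Q_k)(\uT)x,\qquad h=\widehat C_i\,T^{\alpha''}x
$$
satisfy $|\langle g,h\rangle|\ge\ve^2/2$. Both have norm at most $1$.

\smallskip
{\em Step 3: moving the decreasing variables to one scale.} Let $W=T^\mu$. The
contraction $\widehat C_i$ acts on the other tensor factor, so it commutes
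with $D_W$. As $\lambda\le\alpha''\le\mu$, we get from \eqref{small}
$$
 \|D_Wh\|^2\le\|D_WT^{\alpha''}x\|^2
 =\|T^{\alpha''}x\|^2-\|T^{\alpha''+\mu}x\|^2\le\ve^4/16.
$$
Now \eqref{defect} yields $\|Wg\|\ge\ve^2/4$. On the other hand
$Wg=\widetilde Q(\uT)x$, where $\widetilde Q=z^{\mu-\alpha'}Q_k$. For
$j\in S''$ the exponents of $z_j$ in $\widetilde Q$ lie in $[\mu_j,2\mu_j]$,
so $\widetilde Q$ is narrow in these variables. At most $\lfloor d/2\rfloor$
variables remain, and Corollary \ref{C:narrow} gives
$$
 \ve^2/4\le2^d\big(B_{\lfloor d/2\rfloor}(\ve')\|Q_k\|_\infty+\ve'\big).
$$
Since $\ve^2/4=2^{d+1}\ve'$, the proposition follows.
\end{proof}

\section{The H\"older inequality and approximate unitary dilation}
\label{S:proof}

We use the de la Vall\'ee Poussin multipliers on $\bZ$,
$$
 v_s(t)=2\big(1-2^{-s-1}|t|\big)_+-\big(1-2^{-s}|t|\big)_+\qquad(s\ge0),
$$
supplemented by $v_{-1}={\bf1}_{\{0\}}$ and $v_{-2}=0$. They take values in
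$[0,1]$ and increase with $s$. For $s\ge0$, $v_s$ equals $1$ on $|t|\le2^s$
and vanishes on $|t|\ge2^{s+1}$. By positivity of the Fej\'er kernels, each
$v_s$ is the Fourier transform of a function of norm at most $3$ in
$L^1(\bT)$.

We refer to the integers $s\ge-1$ as {\em scales}. For an interval $I=[a,b]$
of scales put $\psi_I=v_b-v_{a-1}\ge0$. If $t\in\bZ_+$ and $\psi_I(t)\ne0$,
then
\begin{equation}\label{support}
 t<2^{b+1},\qquad\text{and}\qquad t>2^{a-1}\ \text{ in case }a\ge0.
\end{equation}

\begin{proposition}\label{P:Bd}
For each $d$ there is a constant $c_d$ with $B_d(\ve)\le c_d\,\ve^{-A_d}$ for
$0<\ve\le1$.
\end{proposition}

\begin{proof}
We argue by induction, and may assume that $d\ge3$. Fix $0<\ve\le1$, take $n$
and $\ve'$ from \eqref{params}, and set
$$
 R=\frac{10\,d\,n^{2^{d-1}}}{\ve},\qquad
 \beta=6^d\max\Big\{2B_{d-1}(\ve/2),\
 \frac{B_{\lfloor d/2\rfloor}(\ve')}{\ve'}\Big\}.
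$$
We shall prove that
\begin{equation}\label{recursion}
 B_d(2\ve)\le(3R)^d\beta.
\end{equation}
Let $P=\sum C_\alpha z^\alpha$ with $\|P\|_1=1$, and let $x,y$ be unit
vectors.

\smallskip
{\em Step 1: the decomposition.} Choose $s_0\ge0$ with $2^{s_0}\ge\deg P$, and
fix $j$. Define the {\em mass} of an interval $I\subset[-1,s_0]$ of scales by
$$
 \rho_j(I)=\sum_\alpha\psi_I(\alpha_j)\|C_\alpha\|.
$$
Mass is additive, and the total mass is $1$. We partition $[-1,s_0]$ into
intervals as follows. Each single scale of mass greater than $1/R$ forms an
interval by itself, which we call {\em heavy}. Each maximal run of the other
scales is cut from left to right, an interval being closed as soon as its mass
exceeds $1/R$ or the run ends. We call these intervals {\em light}; they have
mass at most $2/R$. Fewer than $R$ intervals of either kind have mass greater
than $1/R$, and each of the at most $R+1$ runs contains at most one further
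interval. So there are at most $3R$ intervals. We number them from left to
right.

A {\em cell} is a tuple ${\bf I}=(I_1,\dots,I_d)$ whose $j$-th {\em side}
$I_j$ belongs to the $j$-th partition. There are at most $(3R)^d$ cells. Put
$$
 P_{\bf I}=\sum_\alpha\psi_{I_1}(\alpha_1)\cdots\psi_{I_d}(\alpha_d)\,
 C_\alpha z^\alpha.
$$
The multipliers are nonnegative and add up to $1$ on $\supp P$. Therefore
\begin{equation}\label{cells}
 \sum_{\bf I}P_{\bf I}=P,\quad\ \sum_{\bf I}\|P_{\bf I}\|_1=1,\quad
 \sum_{{\bf I}\colon I_j=I}\|P_{\bf I}\|_1=\rho_j(I),\quad\
 \|P_{\bf I}\|_\infty\le6^d\|P\|_\infty .
\end{equation}

\smallskip
{\em Step 2: exceptional cells.} Call ${\bf I}$ {\em exceptional} if
$$
 |\langle P_{\bf I}(\uT)x,y\rangle|>\beta\|P\|_\infty+\ve\|P_{\bf I}\|_1.
$$
If $I_j$ is heavy, then $P_{\bf I}$ is narrow in $z_j$ by \eqref{support}, and
Corollary \ref{C:narrow} (with $s=1$ and $\ve/2$) shows that ${\bf I}$ is not
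exceptional. Thus all sides of an exceptional cell are light.

For an exceptional cell we also have
$\|P_{\bf I}\|_1\ge\|P_{\bf I}(\uT)\|>\beta\|P\|_\infty$. Hence
$Q_{\bf I}=P_{\bf I}/\|P_{\bf I}\|_1$ satisfies
$$
 |\langle Q_{\bf I}(\uT)x,y\rangle|>\ve,\qquad
 \|Q_{\bf I}\|_\infty<\frac{6^d}{\beta}\le
 \frac{\ve'}{B_{\lfloor d/2\rfloor}(\ve')}.
$$
By Proposition \ref{P:monotone}, no $n$ of these polynomials form a monotone
sequence.

\smallskip
{\em Step 3: exceptional cells have small total mass.} Call two cells
{\em separated} if, for every $j$, the numbers of their $j$-th sides differ by
at least $3$. If these sides are $[a,b]$ and $[a',b']$, in this order, then
$a'\ge b+3$. So by \eqref{support} the corresponding polynomials are ordered
by $\prec_j$ in the same way as the sides.

By the Erd\H os--Szekeres theorem \cite{ES}, a sequence of $t^2$ distinct real
numbers has a monotone subsequence of length $t$. Suppose that there were
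$n^{2^{d-1}}$ pairwise separated exceptional cells. Order them by their first
sides and apply this theorem to each of the other $d-1$ sides in turn. The
result is a monotone sequence of $n$ polynomials $Q_{\bf I}$, contrary to Step
2.

A maximal family of pairwise separated exceptional cells thus has fewer than
$n^{2^{d-1}}$ members. By maximality, every exceptional cell has a side whose
number is within $2$ of that of the corresponding side of some member. This
side is light, and each member accounts for at most $5d$ such sides. From
\eqref{cells} we conclude that
$$
 \sum_{{\bf I}\text{ exceptional}}\|P_{\bf I}\|_1
 \le n^{2^{d-1}}\cdot5d\cdot\frac2R=\ve.
$$
Estimate $|\langle P_{\bf I}(\uT)x,y\rangle|$ by $\|P_{\bf I}\|_1$ for
exceptional cells, and by $\beta\|P\|_\infty+\ve\|P_{\bf I}\|_1$ for the
others. Summation gives
$|\langle P(\uT)x,y\rangle|\le(3R)^d\beta\|P\|_\infty+2\ve$, which proves
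\eqref{recursion}.

\smallskip
{\em Step 4: the exponent.} Up to factors depending only on $d$, the number
$R^d$ is at most $\ve^{-d(1+3\cdot2^d)}\le\ve^{-4d2^d}$. By the induction
hypothesis, and again up to such factors, $\beta$ is at most $\ve^{-\kappa}$
with
$$
 \kappa=\max\{A_{d-1},\,2+2A_{\lfloor d/2\rfloor}\}
 \le\max\{4(d-1)2^d,\,2+8d\,2^{d/2}\}\le4d\,2^d.
$$
The last inequality uses $d\ge3$. The assertion now follows from
\eqref{recursion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $P\ne0$ take $\ve=(\|P\|_\infty/\|P\|_1)^\theta\le1$. Then
$\ve^{-A_d}\|P\|_\infty=\ve\|P\|_1=\|P\|_\infty^\theta\|P\|_1^{1-\theta}$, so
\eqref{Bd} and Proposition \ref{P:Bd} give \eqref{main} with $C_d=c_d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dilation}]
Give $C(\bT^d)\oplus\ell^1(\bZ_+^d)$ the norm
$\|(f,u)\|=c_d\ve^{-A_d}\|f\|_\infty+\ve\|u\|_1$. Identify a scalar polynomial
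$p$ with the pair consisting of $p$ and its coefficient sequence. By
Proposition \ref{P:Bd}, the functional $p\mapsto\langle p(\uT)x,y\rangle$ has
norm at most $1$. A Hahn--Banach extension provides a complex measure $\nu$ on
$\bT^d$ with $\|\nu\|\le c_d\ve^{-A_d}$ and
$$
 \Big|\langle T^\alpha x,y\rangle-\int\zeta^\alpha\,d\nu\Big|\le\ve
 \qquad\text{for all }\alpha\in\bZ_+^d.
$$
Let $U_j$ be multiplication by $\zeta_j$ on $L^2(|\nu|)$, let $\xi=1$, and let
$\eta$ be the complex conjugate of $d\nu/d|\nu|$.
\end{proof}

In the two applications which follow, $C_d$ and $\theta$ are as in Theorem
\ref{T:main}. A scalar polynomial with $M$ terms satisfies
$\|p\|_1\le M^{1/2}\|p\|_\infty$ by the Cauchy--Schwarz inequality, so the
trivial von Neumann constant for such polynomials is $M^{1/2}$. Inserting the
same estimate in \eqref{main} saves a power of $M$.

\begin{corollary}
If $p$ is a scalar polynomial in $d$ variables with at most $M$ terms, then
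$\|p(\uT)\|\le C_d\,M^{(1-\theta)/2}\|p\|_\infty$.
\end{corollary}

Because \eqref{main} does not involve the degree, it passes to continuous
parameters and bounds the Hille--Phillips calculus.

\begin{corollary}
Let $(T(t))_{t\in\bR_+^d}$ be a strongly continuous semigroup of contractions
on $\cH$, and let $\mu$ be a complex measure on $\bR_+^d$. Then
$$
 \Big\|\int T(t)\,d\mu(t)\Big\|\le C_d\,
 \sup_{\xi\in\bR^d}\Big|\int e^{it\cdot\xi}\,d\mu(t)\Big|^\theta\,
 \|\mu\|^{1-\theta}.
$$
\end{corollary}

\begin{proof}
Both sides are continuous in the total variation norm, so we may assume that
$\mu$ has compact support. Let $\Lambda(t)=\prod_j(1-|t_j|)_+$, whose integer
translates add up to $1$. For $h>0$ set
$$
 p_h(z)=\sum_{\alpha\in\bZ^d}z^\alpha\int\Lambda(t/h-\alpha)\,d\mu(t).
$$
Only finitely many $\alpha$, all in $\bZ_+^d$, contribute, and
$\|p_h\|_1\le\|\mu\|$. Poisson summation gives
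$$
 \sum_{\alpha\in\bZ^d}\Lambda(t-\alpha)e^{i\alpha\cdot\varphi}=
 \sum_{k\in\bZ^d}\widehat\Lambda(\varphi+2\pi k)\,e^{it\cdot(\varphi+2\pi k)}.
$$
The coefficients on the right are nonnegative, and they add up to $1$, as one
sees by taking $t=0$. Hence
$\|p_h\|_\infty\le\sup_\xi|\int e^{it\cdot\xi}d\mu|$. Finally
$$
 p_h\big(T(h\iota_1),\dots,T(h\iota_d)\big)
 =\int\sum_{\alpha\in\bZ_+^d}\Lambda(t/h-\alpha)T(h\alpha)\,d\mu(t)
$$
converges strongly to $\int T(t)\,d\mu(t)$ as $h\to0$. Apply \eqref{main} to
$p_h$ and pass to the limit.
\end{proof}

\section{Sharpness of the exponent}\label{S:sharp}

In the next two results $d=2r+1$ with $r\ge1$. The letter $J$ always denotes a
subset of $\{1,\dots,d\}$ with $r+1$ elements, and $k_J$ is the restriction of
a multi-index $k$ to $J$. Our examples are block-triangular tuples in the
style of Foguel--Hankel operators (compare \cite{Pisier,Hartz}). For large $d$
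they show once more that \eqref{main} fails with $\theta=1$. That fact is due
to \cite{Triples}; what concerns us here is the decay of $\theta_d$.

\begin{proposition}\label{P:example}
Let $\cA\subset\{1,\dots,K\}^d$. Suppose that for every $J$ the map
$k\mapsto k_J$ is injective on $\cA$ and its image contains no chain with more
than $\ell$ elements. Put $a(k)=(3^{k_1},\dots,3^{k_d})$. Then for every
polynomial $p=\sum_{k\in\cA}c_kz^{a(k)}$ with $c_k=\pm1$ there is a commuting
$d$-tuple $\uT$ of contractions with $\|p(\uT)\|\ge4^{-d}|\cA|/\ell$.
\end{proposition}

\begin{proof}
Define $m(k)\in\bZ_+^d$ by $m(k)_i=(3^{k_i}+1)/2$. For $\alpha\in\bZ_+^d$ let
$n_J(\alpha)$ be the largest number of elements of a chain in
$\{k_J\colon k\in\cA,\ m(k)_J\le\alpha_J\}$, and put
$$
 w(\alpha)=1+\sum_J\Big(1-\frac{n_J(\alpha)}{\ell}\Big).
$$
Each summand is nonincreasing in $\alpha$, and $1\le w\le2^d$. Let $\cE$ be
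the Hilbert space with orthogonal basis $(e_\alpha)_{\alpha\in\bZ_+^d}$ and
$\|e_\alpha\|^2=w(\alpha)$. The shifts $E_je_\alpha=e_{\alpha+\iota_j}$ are
commuting contractions, and for $u=\sum u_\alpha e_\alpha$ we have
\begin{equation}\label{DE}
 \|D_{E_j}u\|^2=\sum_\alpha|u_\alpha|^2\big(w(\alpha)-w(\alpha+\iota_j)\big).
\end{equation}

For $k\in\cA$ and $j\in J$, call $\alpha$ {\em critical for $(k,j,J)$} if
$0\le\alpha\le a(k)$ and
$$
 \alpha_j=m(k)_j-1,\qquad\alpha_i\ge m(k)_i\ \ (i\in J\setminus\{j\}),\qquad
 \alpha_i<m(k)_i\ \ (i\notin J).
$$
In that case $m(k)_J\le(\alpha+\iota_j)_J\le a(k)_J$. The intervals
$[(3^s+1)/2,3^s]$, $s\ge1$, are disjoint. It follows that $\alpha$, $j$ and
$J$ determine $k_J$, and hence $k$. It follows too that every chain counted by
$n_J(\alpha)$ lies strictly below $k_J$. Adjoining $k_J$ gives a chain counted
by $n_J(\alpha+\iota_j)$. Thus
\begin{equation}\label{drop}
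 w(\alpha)-w(\alpha+\iota_j)\ge1/\ell\qquad
 \text{if $\alpha$ is critical for }(k,j,J).
\end{equation}
Moreover, since $a(k)_i=2m(k)_i-1$, the multi-index
$\beta=a(k)-\alpha-\iota_j$ is then critical for $(k,j,J^c\cup\{j\})$.

Let $\chi_k(\alpha)=1$ if $\alpha_i\ge m(k)_i$ for at most $r$ indices $i$,
and $\chi_k(\alpha)=0$ otherwise. With $\delta=2^{-d}/\ell$, define a
finite-rank operator $Y$ on $\cE$ by
$$
 \langle Ye_\alpha,e_\beta\rangle=\delta\,c_k\,\chi_k(\alpha)\qquad
 \text{if }\alpha+\beta=a(k),\ k\in\cA,
$$
all other entries being zero. On $\cE\oplus\cE$ consider
$$
 T_j=\begin{bmatrix}I&-Y\\0&I\end{bmatrix}
 \begin{bmatrix}E_j^*&0\\0&E_j\end{bmatrix}
 \begin{bmatrix}I&Y\\0&I\end{bmatrix}
 =\begin{bmatrix}E_j^*&X_j\\0&E_j\end{bmatrix},\qquad X_j=E_j^*Y-YE_j.
$$
These operators commute, being jointly similar to a commuting tuple.

We check that they are contractions. The entry
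$\langle X_je_\alpha,e_\beta\rangle$ vanishes unless
$\alpha+\beta+\iota_j=a(k)$ for some $k\in\cA$, and it then equals
$\delta c_k(\chi_k(\alpha)-\chi_k(\alpha+\iota_j))$. This is $\delta c_k$ if
$\alpha$ is critical for $(k,j,J)$ for some $J$, and it is zero otherwise. For
fixed $j$ and $J$, either member of such a pair $(\alpha,\beta)$ determines
$k$ and therefore the other member. There are at most $2^d$ sets $J$. Hence
the Cauchy--Schwarz inequality, \eqref{DE} and \eqref{drop} give
$$
 |\langle X_ju,v\rangle|\le2^d\delta\,\ell\,\|D_{E_j}u\|\,\|D_{E_j}v\|
 =\|D_{E_j}u\|\,\|D_{E_j}v\|.
$$
Consequently
\begin{align*}
 |\langle T_j(u'\oplus u),v\oplus v'\rangle|
 &\le\|u'\|\,\|E_jv\|+\|D_{E_j}u\|\,\|D_{E_j}v\|+\|E_ju\|\,\|v'\|\\
 &\le\|u'\oplus u\|\,\|v\oplus v'\|,
\end{align*}
so that $\|T_j\|\le1$.

Finally take $x=0\oplus e_0$ and $y=e_0\oplus0$. For $k\in\cA$,
$$
 \langle T^{a(k)}x,y\rangle=\langle Ye_0,e_{a(k)}\rangle
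 -\langle Ye_{a(k)},e_0\rangle=\delta c_k.
$$
Thus $\langle p(\uT)x,y\rangle=\delta|\cA|$, while $\|x\|\,\|y\|=w(0)\le2^d$.
\end{proof}

Suitable sets $\cA$ come from a variant of the classical lexicographic example
for the Erd\H os--Szekeres theorem. In our variant each coordinate ignores
some of the digits, which makes $K$ much smaller than $|\cA|$.

\begin{lemma}\label{L:lex}
Let $b=\frac12\binom{2r}{r}$. For every integer $q\ge2$ there is a set $\cA$
as in Proposition \ref{P:example} with
$$
 |\cA|=q^{db},\qquad K=q^{(d-1)b},\qquad\ell=q^{r+1}.
$$
\end{lemma}

\begin{proof}
Consider the functions $\sigma\colon\{1,\dots,d\}\to\{-1,0,1\}$ which take
each of the values $1$ and $-1$ exactly $r$ times, and so vanish exactly once.
Let $\cD$ contain one function from each pair $\{\sigma,-\sigma\}$, and order
$\cD$ linearly. For each $i$ exactly $b$ members of $\cD$ vanish at $i$, so
$|\cD|=db$.

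For fixed $i$, as $u$ ranges over $\{1,\dots,q\}^{\cD}$, the vector
$(\sigma(i)u_\sigma)_{\sigma\in\cD}$ takes $K=q^{(d-1)b}$ values. Let
$k_i(u)\in\{1,\dots,K\}$ be its lexicographic rank among these values, and let
$\cA$ be the set of all $k(u)=(k_1(u),\dots,k_d(u))$.

Suppose that $u\ne u'$, and let $\sigma$ be the first place at which they
differ. If $\sigma(i)\ne0$, then $k_i(u')-k_i(u)$ is nonzero and has the sign
of $\sigma(i)(u'_\sigma-u_\sigma)$. Since $|J|\ge2$, the map
$u\mapsto k(u)_J$ is injective. If $k(u)_J$ and $k(u')_J$ are comparable, then
the nonzero values of $\sigma$ on $J$ all have the same sign. As $|J|=r+1$,
this forces $\sigma$ to vanish at a point of $J$, and that point determines
$\sigma\in\cD$. So there is a set of $r+1$ places, depending only on $J$, on
which no two members of a chain agree completely. A chain therefore has at
most $q^{r+1}$ elements.
\end{proof}

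\begin{proof}[Proof of Theorem \ref{T:sharp}]
The lower bound is Theorem \ref{T:main}. For the upper bound let $d=2r+1$,
take $\cA$ from Lemma \ref{L:lex}, and write $M=|\cA|$. The
Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Kahane} states that any $M$
distinct monomials of degree at most $n$ in $d$ variables, $n\ge2$, can be
given signs so that their sum has supremum norm at most $C\sqrt{dM\log n}$,
with $C$ absolute. Here $n=d\,3^K$. We thus obtain $p$ as in Proposition
\ref{P:example} with
$$
 \|p\|_1=M,\qquad\|p\|_\infty\le C'\sqrt{MK}=C'Mq^{-b/2},\qquad
 \|p(\uT)\|\ge4^{-d}Mq^{-(r+1)},
$$
where $C'$ depends only on $d$. If \eqref{main} holds with exponent $\theta$,
then letting $q\to\infty$ gives $\theta b/2\le r+1$. Since
$\binom{2r}{r}\ge4^r/(2\sqrt r)$,
$$
 \theta_{2r+1}\le\frac{4(r+1)}{\binom{2r}{r}}\le\frac{8(r+1)\sqrt r}{4^r}.
$$
For arbitrary $d\ge3$ put $r=\lfloor(d-1)/2\rfloor$. Then
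$\theta_d\le\theta_{2r+1}$, and the inequalities $r+1\le2d/3$, $r\le d/2$ and
$4^r\ge2^{d-2}$ give $\theta_d\le16d^{3/2}2^{-d}$.
\end{proof}

Lemma \ref{L:band}, on which \eqref{Hartz} rests, remains true up to a
constant for power-bounded operators. Theorem \ref{T:main} does not, even for
$d=1$. To see this we use the familiar device of a diagonal operator on a
conditional basis (compare \cite{Schw}).

\begin{proposition}
For every $\theta\in(0,1]$ there is a power-bounded Hilbert-space operator $T$
for which $\|p(T)\|\le C\|p\|_\infty^\theta\|p\|_1^{1-\theta}$ fails for every
constant $C$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $1-\theta<\gamma<1$. The weight
$\omega(t)=|\tan(t/2)|^\gamma$ satisfies the $A_2$ condition, so the Fourier
partial-sum projections are uniformly bounded on $L^2(\omega)$ \cite{HMW}. Let
$\cH_K$ be the span of $e^{it},\dots,e^{iKt}$ in $L^2(\omega)$. For an integer
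$L\ge2$ define $T_K$ on $\cH_K$ by $T_Ke^{ikt}=r_ke^{ikt}$, where
$r_k=1-L^{-k-1/2}$. The sequence $(r_k^n)_k$ is monotone with values in
$[0,1]$, so summation by parts bounds $\|T_K^n\|$ independently of $n$, $K$
and $L$. Put
$$
 \Delta_s(z)=L^{-s}\sum_{0\le i<L^s}z^i,\qquad
 p_K=\sum_{s=1}^K(-1)^s\Delta_s.
$$
Then $\|p_K\|_1\le K$. On the closed disk we have
$$
 |1-\Delta_s(z)|\le L^s|1-z|,\qquad|\Delta_s(z)|\le\frac{2}{L^s|1-z|}.
$$
Splitting the sum according to whether $L^s|1-z|\le1$ gives
$\|p_K\|_\infty\le7$. The same estimates show that
$p_K(r_k)\to((-1)^k-1)/2$ as $L\to\infty$. Hence $2p_K(T_K)+I$ tends to the
operator of translation by $\pi$ on $\cH_K$.

In $L^2(\omega)$ the function $\sum_{k=1}^Ke^{ikt}$ has squared norm of order
$K^{1-\gamma}$, while its translate by $\pi$ has squared norm of order
$K^{1+\gamma}$. So there is $c>0$ such that, for large $K$ and a suitable
$L=L(K)$, we have $\|p_K(T_K)\|\ge cK^\gamma$. Since $\gamma>1-\theta$, the
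operator $T=\bigoplus_KT_K$ has the required property.
\end{proof}

\begin{remark}
We close by noting what is not settled here. Theorem \ref{T:sharp} determines
$\theta_d$ only up to a power of $d$, and we do not know $\theta_3$. Theorem
\ref{T:main} does not decide whether the power of the logarithm in
\eqref{Hartz} is optimal; for polynomials of moderate degree with many terms,
\eqref{Hartz} remains the better estimate. Finally, the unitary tuple in
Theorem \ref{T:dilation} depends on $x$, $y$ and $\ve$, and we make no claim
of approximation in the operator norm.
\end{remark}

\end{document}
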